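\documentclass[a4paper,12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PS}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\Cinf}{C^\infty}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{definition}
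\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Coro}[Def]{Corollary}
\numberwithin{equation}{section}

\title{On the Classification of Symplectic Howe Pairs\\
and of their Quantizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the symplectic Howe pairs of compact connected Lie groups. They
correspond bijectively to Weyl-invariant Delzant polyhedra of a third compact
group, subject to explicit conditions on the two Dynkin diagrams. We show that
every compact symplectic Howe pair has an invariant K\"ahler structure.
Furthermore, we classify the smooth polarized varieties whose sections carry a
Howe duality in every degree. All these dualities come from the Peter--Weyl
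decomposition by parabolic induction and truncation. For proper actions of
arbitrary connected Lie groups we determine the symplectic slices of a Howe
pair and give a local criterion for the symplectic Howe condition.
\end{abstract}

\section{Introduction}

A representation of a product $G_1\times G_2$ of compact connected Lie groups
has a {\em Howe duality} (\cite{How89}) if it is of the form
\[
 (*)\qquad\qquad
 \bigoplus_{(\lambda_1,\lambda_2)\in\mathcal D}
 V_{\lambda_1}\otimes V_{\lambda_2},
\]
where $V_\lambda$ is irreducible of highest weight $\lambda$ and $\mathcal D$
is the graph of a bijection between two sets of dominant weights. The basic
instances are the Peter--Weyl decomposition and the decomposition of the
polynomials on a space of complex matrices.

Balleier and Wurzbacher (\cite{BW12}) proposed a classical counterpart. Two
commuting hamiltonian actions on $M$, with moment maps $\Phi_1$ and $\Phi_2$,
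form a {\em symplectic Howe pair} if the algebras $\Phi_1^*\Cinf(\fg_1^*)$ and
$\Phi_2^*\Cinf(\fg_2^*)$ are each other's Poisson centralizers. For connected
groups this means
\[
 (**)\qquad\qquad
 \Cinf(M)^{G_j}=\Phi_i^*\Cinf(\fg_i^*)\qquad\text{for }\{i,j\}=\{1,2\}
\]
(\cite{BW12}, Lemma~2.2; all numbers refer to the arXiv version of October
2009). From $(**)$ they derived a correspondence of coadjoint orbits and, for
K\"ahler manifolds, a Howe duality on the quantization. They checked the
condition on three families of examples. This leaves open which manifolds
satisfy $(**)$, which correspondences arise, and how much is lost by assuming a
K\"ahler structure.

In this article we answer these questions for compact connected groups. We
first show that the moment data of a symplectic Howe pair single out an
isomorphism between subdiagrams of the two Dynkin diagrams, and with it a third
compact group $K$. The pairs are then classified by the {\em strict Howe
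polyhedra} of Definition~\ref{D:howe}, which are Delzant polyhedra invariant
under the Weyl group of $K$ and satisfying explicit conditions along the walls
(Theorem~\ref{T:main}). The manifold need not be compact, and nothing is assumed
about the moment maps beyond $(**)$. The same theorem shows that the K\"ahler
hypothesis is automatic if the polyhedron has finitely many faces, in particular
if $M$ is compact. On the quantum side we classify all smooth polarized
varieties $(X,\cL)$ for which every $H^0(X,\cL^k)$ has the form $(*)$
(Theorem~\ref{T:quant}). They correspond to the integral Howe polytopes, strict
or not, and their dualities are induced from the Peter--Weyl decomposition of a
single group. For proper actions of non-compact groups our results are local
(Theorem~\ref{T:local}).

Howe pairs of compact groups are multiplicity free, and we build on the theory
of such manifolds. Extending Delzant's theorem (\cite{Del88}) and using Losev's
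uniqueness theorem (\cite{Los09}), Knop showed that they are determined by a
polyhedron and a lattice (\cite{Kno11}). In his theorem the admissible data are
described through the existence of smooth affine spherical varieties. There is
an algorithm for deciding this (\cite{PVS19}), and there is a list in rank one
(\cite{KP19}). Multiplicity free manifolds need not have an invariant K\"ahler
structure (\cite{Woo98}); a criterion in terms of spherical roots is given in
\cite{CPV20}. What we add is a solution of the local problem in closed form for
Howe pairs of any rank, and a global K\"ahler construction that applies to every
solution with finitely many faces. The construction borrows ideas from the
theory of embeddings of reductive groups (\cite{Tim03}, \cite{AB04}), from the
Cox--Vinberg construction in \cite{MT12} and from Kempf's collapsing of
homogeneous bundles (\cite{Kem76}). The last section contains examples.

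\section{Local Properties of Symplectic Howe Pairs}

In this section $G_1$ and $G_2$ are arbitrary connected Lie groups. Each acts
properly on the connected symplectic manifold $(M,\omega)$ with an equivariant
moment map, the actions commute, and $\Phi_i$ is $G_j$-invariant. We always take
$\{i,j\}=\{1,2\}$. It is useful to treat a topological version of $(**)$ at the
same time.

\begin{Def}
We call $M$ a {\em weak Howe pair} if the two maps $M/G_j\to\fg_i^*$ induced by
the moment maps are injective and proper.
\end{Def}

Injectivity alone is the mutual transitivity studied in \cite{SV19}.

\begin{Lemma}\label{L:weak}
Every symplectic Howe pair is a weak Howe pair.
\end{Lemma}
\begin{proof}
Injectivity is Prop.~2.6 of \cite{BW12}. An invariant partition of unity
provides a smooth $G_j$-invariant function which is proper on $M/G_j$. By $(**)$
it has the form $h\circ\Phi_i$, so it is bounded on the preimage of each compact
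subset of $\fg_i^*$.
\end{proof}

Fix $z\in M$. Let $N_i=G_{i,z}$, with identity component $N_i^0$, and put
$O_i=\fg_i\cdot z$ and $O=O_1+O_2$. The compact group $N_1\times N_2$ acts on the
symplectic slice $V=O^\omega/(O\cap O^\omega)$. We choose an invariant compatible
complex structure on $V$ and write $\mu_i:V\to\fn_i^*$ for the quadratic moment
maps.

\begin{Prop}\label{P:slice}
Let $M$ be a weak Howe pair. There is an orthogonal decomposition
\[
 V=\bigoplus_a E_{1,a}\otimes E_{2,a}
\]
with non-zero hermitean spaces $E_{i,a}$ such that $N_i$ acts through
$U_i=\prod_aU(E_{i,a})$. Moreover, $N_i^0$ has the same orbits in $V$ as $U_i$,
and its centralizer in $U(V)$ is $U_j$.
\end{Prop}
\begin{proof}
Put $\alpha_i=\Phi_i(z)$. The spaces $O_1$ and $O_2$ are $\omega$-orthogonal.
Since $G_{i,\alpha_i}\cdot z\subseteq\Phi_i^{-1}(\alpha_i)=G_j\cdot z$, the
radical $\fg_{i,\alpha_i}\cdot z$ of $O_i$ lies in $O_j$. Thus $O_0=O_1\cap O_2$
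is the radical of each of $O_1$, $O_2$ and $O$. The symplectic slice
$O_1^\omega/O_0$ of the first action is therefore the orthogonal sum of
$V'=O_2/O_0$ and $V$. The group $N_1$ fixes $G_2\cdot z$ pointwise, so it acts
trivially on $O_0$ and $V'$.

Apply the Marle--Guillemin--Sternberg normal form (\cite{OR04}, Ch.~7) to the
proper action of $G_1\times N_2$. It identifies a neighbourhood of $G_1\cdot z$
with a neighbourhood of the zero section in
\begin{equation}\label{E:model}
 G_1\times_{N_1}(O_0^*\oplus V'\oplus V).
\end{equation}
On the submanifold $\cV$ of the points $[e,0,0,v]$, with $v$ small, one has
\begin{equation}\label{E:mu}
 \Phi_1=\alpha_1+\mu_1(v),\qquad
 \Phi_2|_{\fn_2}=\alpha_2|_{\fn_2}+\mu_2(v),
\end{equation}
where $\fn_1^*$ is embedded in $\fg_1^*$ by an invariant splitting. The space
$T_z\cV$ is a complement of $O_0$ in $O^\omega$, so it meets $O_2$ trivially.
Being $N_2$-invariant, $\cV$ is contained near $z$ in a slice for the
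$G_2$-action. If $\mu_1(v)=\mu_1(v')$ for small $v,v'$, then by \eqref{E:mu} the
two points of $\cV$ lie in one $G_2$-orbit, hence in one $N_2$-orbit. By
homogeneity all fibres of $\mu_1$ are $N_2$-orbits. In the same way the fibres of
$\mu_2$ are $N_1$-orbits.

Now let $V=\bigoplus_aE_{1,a}\otimes E_{2,a}$ be the isotypic decomposition for
$N_1^0$, with $E_{1,a}$ irreducible. The centralizer $U_2$ of $N_1^0$ contains
the image of $N_2$ and preserves $\mu_1$. Hence $U_2$ and $N_2$ have the same
orbits. These are connected, so they are also the orbits of $N_2^0$. Unitary
groups with the same orbits have the same invariant hermitean forms, and thus the
same centralizer. Consequently $U_1$ is the centralizer of $N_2^0$, and we can
repeat the argument with the indices exchanged.
\end{proof}

We obtain homomorphisms $\varrho_i:\fn_i\to\fu_i$. They detect the difference
between the smooth and the topological condition. (For a single action, related
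questions on collective functions are treated in \cite{KL97}.)

\begin{Thm}\label{T:local}
A weak Howe pair is a symplectic Howe pair if and only if $\varrho_1$ and
$\varrho_2$ are surjective at every point.
\end{Thm}
\begin{proof}
We show that $\Cinf(M)^{G_1}=\Phi_2^*\Cinf(\fg_2^*)$ if and only if $\varrho_2$
is always surjective. Let $m:V\to\fu_2^*$ be the moment map of $U_2$; its image
spans $\fu_2^*$. On \eqref{E:model} put
\[
 q[g,\nu,w,v]=(\nu,w,m(v))\in O_0^*\oplus V'\oplus\fu_2^*.
\]
The groups $N_1$ and $U_1$ have the same invariants on $V$. By the first
fundamental theorem for unitary groups and the theorem of Schwarz
(\cite{Sch75}), the smooth $G_1$-invariant functions near $G_1\cdot z$ are
therefore the smooth functions of $q$. In particular $\Phi_2=\Psi\circ q$ with
$\Psi$ smooth near $0$.

The map $T_z\Phi_2$ has kernel $O_2^\omega=O_1+T_z\cV$, and its image is the
annihilator of $\fn_2$. So $T_0\Psi$ maps $O_0^*\oplus V'$ isomorphically onto
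this annihilator. We have $\mu_2=\varrho_2^*\circ m$. Comparing quadratic terms
in \eqref{E:mu} shows that $T_0\Psi|_{\fu_2^*}$, followed by restriction to
$\fn_2$, equals $\varrho_2^*$. Thus $T_0\Psi$ is injective if and only if
$\varrho_2$ is surjective.

Assume that this holds at every point. Then $\Psi$ has a smooth local left
inverse, and each invariant function is, near each $G_1$-orbit, a smooth function
of $\Phi_2$. As $M/G_1\to\fg_2^*$ is a closed topological embedding, a partition
of unity on $\fg_2^*$ makes this global.

Conversely, assume that all invariant functions are collective. After cutting
off $q$ we find a smooth map $h$ with $h\circ\Psi\circ q=q$ near $z$. The image
of $q$ contains initial segments of rays in a spanning set of directions.
Differentiation along them shows that $T_0(h\circ\Psi)$ is the identity, so
$T_0\Psi$ is injective.
\end{proof}

\section{Moment Polyhedra of Symplectic Howe Pairs}

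From now on $G_1$ and $G_2$ are compact and connected, and $\Phi=(\Phi_1,\Phi_2)$
is the moment map of $G=G_1\times G_2$. Isomorphisms are equivariant
symplectomorphisms respecting $\Phi$. We fix a maximal torus $T=T_1\times T_2$,
with weight lattice $\Lambda=\Lambda_1\oplus\Lambda_2\subset\ft^*$, simple roots
$S=S_1\sqcup S_2$ and chamber $\ft^+$. Signs are chosen so that the orbit through
a dominant weight $\lambda$ quantizes to $V_\lambda$. A superscript $c$ denotes
complexification, a superscript $\sss$ the semisimple part, and
$\Xi^*=\Hom(\Xi,\Z)$ for a lattice $\Xi$. For $p\in\ft^+$ let $L_p$ be the
stabilizer of $p$ and $S(p)\subseteq S$ its set of simple roots. The tangent cone
of a convex set $\Delta$ at $p$ is $\Delta_p=\R_{\ge0}(\Delta-p)$.

We call $M$ {\em multiplicity free} if $\Phi$ is proper and induces an injection
$M/G\to\ft^+$. Then $\Delta=\Phi(M)\cap\ft^+$ is closed, convex and locally
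polyhedral (\cite{LMTW98}). The points which $\Phi$ maps to the relative interior
of $\Delta$ all have the same stabilizer in $T$. The characters that are trivial
on it form a subgroup $\Xi\subseteq\Lambda$, which spans the direction space of
$\Delta$. We need the following results (\cite{Kno11}, Sect.~2 and Thms.~10.2
and 11.2; the uniqueness statement uses \cite{Los09}).

\begin{Thm}\label{T:knop}
\begin{enumerate}
\item[(i)] Let $M$ be multiplicity free, and let $z\in\Phi^{-1}(p)$,
$p\in\Delta$, have stabilizer $H$ and symplectic slice $V$. Then
$X_p=L_p^c\times_{H^c}V$ is a smooth affine spherical $L_p^c$-variety. The
highest weights of $\C[X_p]$ form the monoid $\Gamma_p=\Xi\cap\Delta_p$, which
generates the group $\Xi$ and the cone $\Delta_p$.
\item[(ii)] The pair $(\Delta,\Xi)$ determines $M$ up to isomorphism.
\item[(iii)] Let $\Delta\subseteq\ft^+$ be non-empty, closed, convex and locally
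polyhedral, and let $\Xi\subseteq\Lambda$ be a subgroup. Suppose that for each
$p\in\Delta$ there is a smooth affine spherical $L_p^c$-variety whose weight
monoid generates $\Xi$ and $\Delta_p$. Then $(\Delta,\Xi)$ belongs to a
multiplicity free manifold.
\end{enumerate}
\end{Thm}

\begin{Lemma}\label{L:inj}
$M$ is a weak Howe pair if and only if it is multiplicity free and both
projections $\pr_i:\Xi\to\Lambda_i$ are injective.
\end{Lemma}
\begin{proof}
For a weak Howe pair the maps $\Phi_i$ are proper and $M/G\to\ft_i^+$ is
injective. Hence $M$ is multiplicity free and $\pr_i$ is injective on $\Delta$.
By convexity it is injective on the direction space of $\Delta$.

Conversely, let $\pr_1$ be injective on $\Xi$. Then $\Delta\to\ft_1^+$ is
injective and proper, so $\Phi_1$ is proper. Let $\Phi(z)=p=(p_1,p_2)\in\Delta$,
$H=G_z$ and $L_p=L_1\times L_2$. We have
$\Phi_1^{-1}(p_1)=G_2\cdot\Phi^{-1}(p)=G_2L_p\cdot z$. If $L_2$ were not
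transitive on $L_p/H$, then $\C[L_p^c/H^c]\subseteq\C[X_p]$ would contain a
non-constant $L_2$-invariant function. This would give a non-zero weight
$(\lambda_1,0)\in\Xi$, contrary to the injectivity of $\pr_2$. Thus
$\Phi_1^{-1}(p_1)=G_2\cdot z$. The same argument applies to $\Phi_2$.
\end{proof}

We now describe the classifying data. Let $\Delta\subseteq\ft^+$ be non-empty,
closed, convex and locally polyhedral, with affine hull $A$. Let
$\Xi\subseteq\Lambda$ be a subgroup spanning the direction space $\Xi_\R$ of $A$.
We distinguish three kinds of simple roots.
\begin{itemize}
\item A root is {\em null} if its coroot vanishes on $\Delta$.
\item Two non-null roots $\alpha\in S_1$ and $\alpha'\in S_2$ are {\em linked} if
their coroots vanish on a common facet of $\Delta$.
\item A root is {\em single} if it is neither null nor linked to another root,
and its coroot has a zero in $\Delta$.
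\end{itemize}

\begin{Def}\label{D:howe}
The pair $(\Delta,\Xi)$ is a {\em Howe polyhedron} if it satisfies the following
conditions.
\begin{enumerate}
\item[(H1)] Both projections $\pr_i:\Xi\to\Lambda_i$ are injective.
\item[(H2)] If $\alpha$ and $\alpha'$ are linked, then $\alpha+\alpha'\in\Xi$ and
$\alpha^\vee=\alpha'^\vee$ on $A$.
\end{enumerate}
In this case each root has at most one partner, and $s_\alpha s_{\alpha'}$ acts
on $A$ as the reflection $x\mapsto x-\alpha^\vee(x)(\alpha+\alpha')$. These
reflections are the simple reflections of a finite group $W$, and $\Delta$ lies
in their chamber.
\begin{enumerate}
\item[(H3)] The set $Q=W\cdot\Delta$ is a Delzant polyhedron for $\Xi$. That is,
$Q$ is convex, each facet $F$ is given by an inequality $\ell_F\ge0$ where
$\ell_F$ is affine with primitive gradient in $\Xi^*$, and the gradients
belonging to the facets through any one point are part of a basis of $\Xi^*$.
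\item[(H4)] For each single root $\beta$ there is a facet $F$ of $Q$ with
$\beta^\vee|_A=\ell_F$, and different single roots have different facets.
Whenever $\beta\in S(p)$ with $p\in\Delta$, the component of $\beta$ in the
Dynkin diagram of $S(p)$ has one of two forms:
\begin{enumerate}
\item[(A)] a chain of type $A$, in which the roots on one side of $\beta$ are
linked and those on the other side are null (either side may be empty);
\item[(C)] a diagram of type $C_k$, $k\ge2$, in which $\beta$ is the short end
node and all other roots are null.
\end{enumerate}
\end{enumerate}
A Howe polyhedron is {\em strict} if, in addition,
\begin{enumerate}
\item[(H5)] the form (C) does not occur, and for $p\in\Delta$ and $i=1,2$ the
space $\pr_i(\Xi_\R)\cap\Span(S_i\cap S(p))$ is spanned by the linked roots in
$S_i\cap S(p)$.
\end{enumerate}
\end{Def}

\begin{Prop}\label{P:nec}
The data $(\Delta,\Xi)$ of a weak Howe pair $M$ form a Howe polyhedron. It is
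strict if and only if $M$ is a symplectic Howe pair.
\end{Prop}
\begin{proof}
Lemma~\ref{L:inj} gives (H1). Fix $p\in\Delta$ and $z\in\Phi^{-1}(p)$, and write
$L=L_p=L_1\times L_2$ and $H=G_z$. We are going to compute $\Gamma_p$.

{\em Step 1: the stabilizer.} We have $H\cap L_i=N_i$, and $H$ projects onto both
$L_1$ and $L_2$ (\cite{BW12}, Lemma~2.7). So $\fn_i$ is an ideal of $\fl_i$, say
$\fl_i^\sss=\fn_i^\sss\oplus\fd_i$. By Goursat's lemma
\[
 \fh^\sss=\fn_1^\sss\oplus\fn_2^\sss\oplus\fd,
\]
where $\fd$ is the graph of an isomorphism $\fd_1\to\fd_2$. After moving $z$ by
an element of $L_2$, this isomorphism takes each simple coroot $\alpha^\vee$ of
$\fd_1$ to $-\alpha'^\vee$, for a simple root $\alpha'$ of $\fd_2$. Then
$\ft\cap\fd$ is spanned by the differences $\alpha^\vee-\alpha'^\vee$.

Let $H^\sss$ be the connected subgroup with Lie algebra $\fh^\sss$. Any element
of $H$ acts on the three ideals above by inner automorphisms. After
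multiplication by an element of $H^\sss$ it centralizes $\fh^\sss$, and hence
$\fl_1^\sss$ and $\fl_2^\sss$. With $Z=H\cap Z(L)$ we get $H=H^\sss Z$, and
$T_H=T\cap H$ is the product of $Z$ and a maximal torus of $H^\sss$.

{\em Step 2: the slice.} Choose the complex structure on $V$ to be $H$-invariant
and apply Proposition~\ref{P:slice}. Both $Z$ and $\fd$ commute with $N_1^0$ and
$N_2^0$, so they act by scalars on each summand $E_{1,a}\otimes E_{2,a}$. In
particular $\fd$ acts trivially. Put $r_a=\min_i\dim E_{i,a}$. By the Cauchy
formula (\cite{GW98}, Thm.~5.2.7),
\[
 \C[V]=\bigoplus_\kappa \mathbb S_\kappa E_1^*\otimes\mathbb S_\kappa E_2^*,
 \qquad
 \mathbb S_\kappa E_i^*=\bigotimes_a\mathbb S_{\kappa_a}E_{i,a}^*,
\]
where $\kappa=(\kappa_a)$ and $\kappa_a$ is a partition with at most $r_a$ parts.
The groups $N_i^0$ and $U_i$ have the same orbits, hence the same invariants in
$\C[V]\otimes\overline{\C[V]}$, hence the same intertwiners between homogeneous
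components of $\C[V]$. So the $\mathbb S_\kappa E_i^*$ remain irreducible and
pairwise inequivalent under $N_i^0$.

In particular $E_{i,a}^*\otimes E_{i,b}^*$ is irreducible for $a\ne b$. Therefore
no simple ideal of $\fn_i$ acts non-trivially on both factors, for otherwise
their endomorphism algebras would share the adjoint representation of that
ideal. Moreover, $N_i^0$ is transitive on the unit sphere of $E_{i,a}$. By the
classification of such groups (\cite{MS43}, \cite{Bor50}), $\fn_i^\sss$ acts on
$E_{i,a}$ as $\mathfrak{su}(E_{i,a})$ or as $\mathfrak{sp}(k)$ on $\C^{2k}$,
$k\ge2$. In the second case the exterior square is reducible, which forces
$r_a=1$.

Order the weight bases of $E_{1,a}^*$ and $E_{2,a}^*$ decreasingly. For
$k\le r_a$ let $\varepsilon_{a,k}$ be the character of $T_H$ on the tensor product
of the two $k$-th basis vectors. The summand of $\C[V]$ indexed by $\kappa$ is an
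irreducible $H$-module of highest weight
$\varepsilon(\kappa)=\sum_{a,k}\kappa_{a,k}\varepsilon_{a,k}$. The summands are
inequivalent under the connected group $N_1^0\times N_2^0$, so the
$\varepsilon_{a,k}$ are linearly independent on the Lie algebra $\ft_H$ of $T_H$.

{\em Step 3: the weight monoid.} By Frobenius reciprocity, the irreducible
$L$-module of highest weight $\lambda$ occurs in $\C[X_p]$ if and only if it has
a non-zero $H$-map to one of the summands of $\C[V]$. For the summand $\kappa$
this requires that $\lambda$ and $\varepsilon(\kappa)$ agree on $Z$ and on
$\ft\cap\fn_i^\sss$, and that the $\fd_1$- and $\fd_2$-factors of the module are
dual as $\fd$-modules. The last condition says that $\lambda$ vanishes on
$\ft\cap\fd$. By Step~1 these conditions are also sufficient, and
\[
 \Gamma_p=\{\lambda\in\Lambda \mid \lambda\text{ is dominant for }L,\
 \lambda|_{T_H}=\varepsilon(\kappa)\text{ for some }\kappa\}.
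\]
Every character of $T_H$ extends to $T$. An extension of $\varepsilon(\kappa)$
becomes dominant after adding a multiple of the sum of the positive roots of
$\fd_1\oplus\fd_2$, which is trivial on $T_H$. It follows that
\begin{equation}\label{E:Xi}
 \Xi=\Big\{\lambda\in\Lambda\ \Big|\
 \lambda|_{T_H}\in\bigoplus_{a,k}\Z\varepsilon_{a,k}\Big\}.
\end{equation}
Write $\lambda|_{T_H}=\sum\ell_{a,k}(\lambda)\varepsilon_{a,k}$ for
$\lambda\in\Xi$. The $\ell_{a,k}$ are part of a basis of $\Xi^*$, because they
map $\Xi$ onto $\Z^{\sum r_a}$. The roots in $S(p)$ behave as follows on $\Xi$.
\begin{enumerate}
\item[(a)] For the pairs $(\alpha,\alpha')$ of Step~1 we have
$\alpha^\vee=\alpha'^\vee$, and $\alpha+\alpha'$ is trivial on $T_H$.
\item[(b)] Number the simple roots $\gamma_{i,1},\gamma_{i,2},\dots$ of the ideal
acting on $E_{i,a}$ so that $E_{i,a}^*$ is its first fundamental representation.
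Then $\gamma_{i,k}^\vee$ equals $\ell_{a,k}-\ell_{a,k+1}$ for $k<r_a$, equals
$\ell_{a,r_a}$ for $k=r_a$, and vanishes for $k>r_a$. For $k<r_a$ the sum
$\gamma_{1,k}+\gamma_{2,k}$ restricts to $\varepsilon_{a,k}-\varepsilon_{a,k+1}$.
The root $\gamma_{i,r_a}$ exists for at most one $i$.
\item[(c)] All other coroots vanish.
\end{enumerate}

{\em Step 4: conditions (H2)--(H4).} The cone $\Delta_p$ is defined by
$\alpha^\vee\ge0$ for $\alpha$ as in (a), and by
$\ell_{a,1}\ge\dots\ge\ell_{a,r_a}\ge0$ for all $a$. These inequalities are given
by linearly independent forms, so each defines a facet. Hence the linked pairs in
$S(p)$ are those of (a) and the $(\gamma_{1,k},\gamma_{2,k})$ with $k<r_a$, the
single roots in $S(p)$ are the $\gamma_{i,r_a}$, and the remaining ones are null.
As $p$ is arbitrary, (H2) holds.

The stabilizer $W_p$ is generated by the reflections of the linked pairs in
$S(p)$. Those of (a) fix all $\ell_{a,k}$, and those of (b) exchange $\ell_{a,k}$
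and $\ell_{a,k+1}$. Since $\Delta$ lies in a chamber of $W$, the set $Q-p$ agrees
near $0$ with
\[
 W_p\cdot\Delta_p=\{\ell_{a,k}\ge0\text{ for all }a,k\}.
\]
So $Q$ is closed and locally convex. It is connected, because each simple
reflection fixes a point of $\Delta$. Therefore it is convex. Now (H3) holds, and
(H4) can be read off from (b).

{\em Step 5: strictness.} The map $\varrho_1$ is surjective if and only if
$\fn_1$ has no ideal acting as $\mathfrak{sp}(k)$, $k\ge2$, and the centre
$\fz=\fz(\fl_1)\cap\ft_H$ of $\fn_1$ maps onto the centre of $\fu_1$. On $\fz$ the
weight $\varepsilon_{a,k}=\chi_a$ does not depend on $k$. The condition on the
centres says that the $\chi_a$ are independent. Equivalently, each
$\lambda\in\Xi_\R$ that vanishes on $\fz$ satisfies
\begin{equation}\label{E:sum}
 \sum_k\ell_{a,k}(\lambda)=0\qquad\text{for all }a.
\end{equation}
The annihilator of $\ft_H$ lies in $\Xi_\R$ and is killed by all $\ell_{a,k}$. It
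is therefore enough to test those $\lambda$ that vanish on $\fz(\fl_1)$, that is,
those with $\pr_1\lambda\in\Span(S_1\cap S(p))$.

The sums of linked pairs in $S(p)$ are of this kind and satisfy \eqref{E:sum}.
Hence (H5) implies that $\varrho_1$ is surjective. Conversely, let $\lambda$ be of
this kind and satisfy \eqref{E:sum}. Subtracting a combination of those sums, we
may assume that all linked coroots of $S(p)$ vanish on $\lambda$. Then
$\ell_{a,k}(\lambda)$ does not depend on $k$ and so is zero. Now all coroots of
$S(p)$ vanish on $\lambda$, whence $\pr_1\lambda=0$. This is (H5) for $i=1$. The
case $i=2$ is the same, and Theorem~\ref{T:local} completes the proof.
\end{proof}

\section{Construction and Classification of Symplectic Howe Pairs}

We are going to realize every Howe polyhedron. The local models and the K\"ahler
manifolds both come from one family of rings, which we define first.

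A {\em linked lattice} for $G=G_1\times G_2$ is a subgroup $\Xi\subseteq\Lambda$
together with a set of disjoint pairs $(\alpha,\alpha')\in S_1\times S_2$ such
that $\sigma=\alpha+\alpha'\in\Xi$ and $\alpha^\vee=\alpha'^\vee$ on $\Xi$. We do
not require (H1). The roots in these pairs are again called linked, and a simple
root is called null if its coroot vanishes on $\Xi$. For two pairs we have
\[
 \alpha^\vee(\beta)=\alpha^\vee(\beta+\beta')=\alpha'^\vee(\beta').
\]
So the pairs define an isomorphism of subdiagrams. The elements $\sigma$ and
$\sigma^\vee=\alpha^\vee|_\Xi$ are then the simple roots and coroots of a compact
connected group $K$, whose maximal torus $T_K$ has character group $\Xi$. Let $W$
be its Weyl group.

Let $C=C_1\times C_2\subseteq G$ be the Levi subgroup given by the linked and the
null roots. These two sets are orthogonal to each other. Hence there are
homomorphisms $\pi_i:C_i\to K$ which are dual to $\pr_i:\Xi\to\Lambda_i$ on the
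tori, take the root subgroups of linked roots onto those of $K$, and kill the
root subgroups of null roots. Their images contain $K^\sss$. Let
$k\mapsto{}^tk$ be a Chevalley anti-involution of $K$, equal to the identity on
$T_K$. Let $P\subseteq G^c$ be the parabolic subgroup with Levi factor $C^c$ which
contains the negative Borel subgroup. It acts transitively on $K^c$ through $C^c$
by
\[
 (c_1,c_2)\cdot k={}^t\pi_1(c_1)^{-1}\,k\,\pi_2(c_2)^{-1}.
\]
We put $\Omega=G^c\times_PK^c$.

By the Peter--Weyl theorem, $\C[K^c]$ is the sum of the irreducible $C$-modules
$V^K_\lambda\otimes V^K_\lambda$ of highest weight $\lambda$, where
$\lambda\in\Xi$ is dominant for $K$. Let $Q\subseteq\Xi_\R$ be a $W$-invariant
rational polyhedral convex cone. The representations of $K$ with all weights in
$Q$ are closed under tensor products. So the summands with $\lambda\in Q$ form a
subalgebra $R_K(Q)$. Inducing it from $P$ to $G^c$, we obtain by the Borel--Weil
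theorem a subalgebra
\begin{equation}\label{E:ring}
 R(Q)=\bigoplus_{\lambda\in\Xi\cap Q\cap\ft^+}V_\lambda\ \subseteq\ \C[\Omega].
\end{equation}
Restriction to the fibre $K^c$ maps $V_\lambda$ onto
$V^K_\lambda\otimes V^K_\lambda$. Thus the restrictions of $V_\lambda$ to $T_K^c$
are spanned by the weights of $V_\lambda^K$, and a suitably scaled highest weight
vector $f_\lambda$ restricts to the character $\lambda$. The $f_\lambda$ span the
algebra of a finitely generated saturated monoid. Hence $R(Q)$ is finitely
generated and normal (\cite{Tim11}, App.~D), and $X(Q)=\Spec R(Q)$ is an affine
spherical variety.

\begin{Lemma}\label{L:smooth}
Let $\cB$ be a $W$-stable subset of a basis of $\Xi^*$, and let
$Q=\{\ell\ge0\text{ for all }\ell\in\cB\}$. Suppose that for each $\beta\in S$
which is neither linked nor null, $\beta^\vee|_\Xi$ belongs to $\cB$ and the
component of $\beta$ in $S$ has the form {\rm(A)} or {\rm(C)}. Suppose also that
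these elements of $\cB$ are distinct. Then $X(Q)$ is smooth.
\end{Lemma}
\begin{proof}
If the reflection in a root $\tau$ of $K$ takes $\ell\in\cB$ to $\ell'\ne\ell$,
then $\ell-\ell'=\ell(\tau)\tau^\vee$. As $\ell-\ell'$ is primitive, we get
$\tau^\vee=\pm(\ell-\ell')$, and the reflection fixes the rest of $\cB$. So $W$
acts on each of its orbits $\cB_a\subseteq\cB$ as the full symmetric group. The
roots moving $\cB_a$ form a component of type $A_{r_a-1}$ of the root system of
$K$, where $r_a=|\cB_a|$. We write $\cB_a=\{\ell_{a,1},\dots,\ell_{a,r_a}\}$ in
such a way that the $\ell_{a,k}-\ell_{a,k+1}$ are simple coroots.

These roots and the cocharacters in $\cB$ generate a normal subgroup
$J\cong\prod_aGL(r_a,\C)$ of $K^c$, with the $\ell_{a,k}$ as its standard
cocharacters. A representation of $K^c$ has all its weights in $Q$ exactly if its
restriction to $J$ is polynomial. Therefore $R_K(Q)$ is the coordinate ring of
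the vector bundle
\[
 \overline K=K^c\times_J\prod_a\Mat(r_a\times r_a;\C)\longrightarrow K^c/J,
\]
and $R(Q)$ is the ring of regular functions on
$\mathcal E=G^c\times_P\overline K$.

Let $\beta$ be neither linked nor null. Since $\beta^\vee(\sigma)\le0$ for all
simple roots $\sigma$ of $K$, we have $\beta^\vee|_\Xi=\ell_{a,r_a}$ for some $a$.
Different $\beta$ give different $a$. A linked root is adjacent to $\beta$ exactly
if it lies in the same factor $G_i$ and its coroot is
$\ell_{a,r_a-1}-\ell_{a,r_a}$. So the linked roots in the component of $\beta$ are
the $r_a-1$ roots attached to $\cB_a$. In particular $r_a=1$ in case (C).

Let $G_\beta$ be the simply connected cover of the simple factor of $G^c$
containing $\beta$, and let $P_\beta\subset G_\beta$ be the preimage of $P$. All
simple coroots of $G_\beta$ restrict to elements of $\Z\cB_a$. Thus $P_\beta$
acts on $\overline K$ through the factor $GL(r_a,\C)$ of $J$, and it acts
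trivially on $K^c/J$. The remaining simple factors of $G^c$ lie in $P$.
Consequently the transitive action of $P$ on $K^c/J$ extends to an action of
$G^c$ for which all $G_\beta$ act trivially, and $\mathcal E\to K^c/J$ is a
homogeneous fibre bundle. Its fibre is $\prod_a\mathcal E_a$, where
\[
 \mathcal E_a=G_\beta\times_{P_\beta}\Mat(r_a\times r_a;\C)
\]
if $a$ comes from a root $\beta$, and $\mathcal E_a=\Mat(r_a\times r_a;\C)$
otherwise.

Number the component of $\beta$ so that $\beta$ is its $r_a$-th node and the
linked roots come first. The linear functions on $\Mat(r_a\times r_a;\C)$ then
form $r_a$ copies of the irreducible $P_\beta$-module whose highest weight is the
first fundamental weight. In case (A), with $G_\beta=SL(n,\C)$, the space
$\mathcal E_a$ is therefore the sum of $r_a$ copies of the tautological bundle on
the Grassmannian of $r_a$-planes in $\C^n$. It maps properly and birationally
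onto $\Mat(n\times r_a;\C)$. In case (C) it is the tautological line bundle on
$\PS_{2k-1}(\C)$, which maps properly and birationally onto $\C^{2k}$. In all
cases the regular functions on $\prod_a\mathcal E_a$ are those of an affine space
$\C^N$.

Write $K^c/J=G^c/H$. The group $H$ is reductive because $K^c/J$ is affine. We
conclude that $R(Q)=(\C[G^c]\otimes\C[\C^N])^H$, so $X(Q)=G^c\times_H\C^N$ is
smooth.
\end{proof}

Let $(\Delta,\Xi)$ be a Howe polyhedron and $p\in\Delta$. Together with the linked
pairs in $S(p)$, the group $\Xi$ is a linked lattice for $L_p$. By (H3) and (H4)
the tangent cone $Q_p$ satisfies the hypotheses of Lemma~\ref{L:smooth}. So
\begin{equation}\label{E:locmod}
 X(Q_p)\text{ is a smooth affine spherical $L_p^c$-variety with weight monoid }
 \Xi\cap\Delta_p.
\end{equation}
The point of the next proposition is that these models are charts of a single
variety.

\begin{Prop}\label{P:kahler}
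Let $(\Delta,\Xi)$ be a Howe polyhedron with finitely many faces. There is a
smooth spherical $G^c$-variety with an invariant K\"ahler form which is a
multiplicity free manifold with data $(\Delta,\Xi)$.
\end{Prop}
\begin{proof}
We realize it as a K\"ahler quotient of some $X(\wt Q)$ by a torus. No
rationality of the position of $\Delta$ is needed.

{\em Step 1: the cone.} Choose a finitely generated group $\cA$ of affine
functions on $A$ whose gradients form exactly $\Xi^*$, and which contains the
constant $1$, all $\ell_F$, and the restrictions of all cocharacters of $T$. It is
$W$-stable, since a simple reflection changes a function by an integral multiple
of a coroot. Let $\cA_0\subseteq\cA$ be the subgroup of constants, and let $D$ be
the compact torus with cocharacter lattice $\cA_0$. Put
\[
 \wt G=G_1\times(G_2\times D),\qquad \wt T=T\times D,\qquad
 \wt\Xi=\Hom(\cA,\Z).
\]
The natural map $\Lambda^*\oplus\cA_0\to\cA$ has finite cokernel. So $\wt\Xi$
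embeds into the weight lattice $\Lambda\oplus\cA_0^*$ of $\wt G$, and
$\wt\Xi\cap\Lambda=\Xi$. By (H1) it contains no root of $\wt G$.

Evaluation identifies $A$ with the slice of $\wt\Xi_\R$ on which the
$D$-component is the inclusion $e:\cA_0\to\R$. Elements of $\cA$ become linear
forms on $\wt\Xi_\R$, and identities between them on $A$ remain true there. In
particular $\wt\Xi$ is a linked lattice for $\wt G$, with the same linked roots,
the same null roots and the same group $W$ as before. Denote the associated
compact group by $\wt K$.

Let $\wt Q\subseteq\wt\Xi_\R$ be the $W$-invariant cone on which the following
forms are non-negative: the form $1\in\cA$, all $\ell_F$, and all
$\beta^\vee\circ w$ with $w\in W$ and $\beta\in S$ not linked. Let $\wt\Delta$ be
its intersection with the chamber of $W$. This is also its intersection with the
chamber of $\wt G$. For $p\in\Delta$ and $\beta$ not linked we have
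$\beta^\vee(wp)\ge\beta^\vee(p)\ge0$, because $p-wp$ is a non-negative combination
of the $\sigma$. Hence $\wt Q\cap A=Q$ and $\wt\Delta\cap A=\Delta$. If
$\beta^\vee(wp)=0$, then $\beta$ is null or single, and $\beta^\vee\circ w$ is
zero or one of the $\ell_F$. Thus near $p$ the cone $\wt Q$ is defined by the
$\ell_F$ with $p\in F$. By (H3),
\begin{equation}\label{E:basis}
 \text{these $\ell_F$ and a basis of $\cA_0$ form part of a basis of }
 \cA=\wt\Xi^*.
\end{equation}

{\em Step 2: the moment map.} Embed $\wt X=X(\wt Q)$ as a closed subvariety of a
unitary $\wt G$-module, and restrict the flat K\"ahler form and the quadratic
moment map $\wt\Phi$. Let $Y\subseteq\wt X$ be the closure of the image of
$T_{\wt K}^c$. It is stable under $\wt T^c$ and under representatives of $W$ in
$G$. By the description of the restrictions following \eqref{E:ring}, $Y$ is the
affine toric variety with monoid $\wt\Xi\cap\wt Q$. The Cartan decomposition of
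$\wt K^c$ gives $\Omega=\wt G\cdot T^c_{\wt K}$. Since $\wt G$ is compact and the
image of $\Omega$ is dense, we get $\wt X=\wt G\cdot Y$.

A point $y\in Y$ is a sum of weight vectors $y_\mu$ of weights $-\mu$, with
$\mu\in\wt\Xi$. No difference of these weights is a root. Therefore $\wt\Phi(y)$
has no components along root spaces, and with a suitable normalization
\[
 \wt\Phi(y)=\sum_\mu\|y_\mu\|^2\mu .
\]
This is the moment map of an affine toric variety. It is proper, it induces a
homeomorphism $Y/\wt T\to\wt Q$, and it maps each $\wt T^c$-orbit onto the
relative interior of the corresponding face (\cite{Ful93}, Sect.~4.2, and
\cite{Sja98}, Sect.~4). Since $\wt Q=W\cdot\wt\Delta$, it follows that $\wt\Phi$
is proper on $\wt X$ and induces a homeomorphism $\wt X/\wt G\to\wt\Delta$.

{\em Step 3: the level set.} The level set of the $D$-moment map at $e$ is the
union of the $\wt G$-orbits of the points $y\in Y$ with $\wt\Phi(y)=p\in\Delta$.
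Fix such a point. Its stabilizer in $\wt T$ is the annihilator of the lattice
\[
 \{\mu\in\wt\Xi\mid\ell_F(\mu)=0\text{ for all }F\ni p\}.
\]
By \eqref{E:basis} this lattice projects onto $\cA_0^*$. So the stabilizer of $y$
in $D$ is trivial.

We claim that $\wt X$ is smooth at $y$. Choose $\lambda\in\wt\Xi$ in the relative
interior of the smallest face of $\wt\Delta$ containing $p$. Then
$f_\lambda(y)\ne0$. The stabilizer of the line $\C f_\lambda$ is a parabolic
subgroup with Levi factor $\wt L^c$, where $\wt L=L_p\times D$. Let $U$ be its
unipotent radical. By the local structure theorem (\cite{BLV86}),
\[
 \{f_\lambda\ne0\}\ \cong\ U\times\Spec\big(R(\wt Q)^U[f_\lambda^{-1}]\big).
\]
Now $\wt\Xi$ and the linked pairs in $S(p)$ form a linked lattice for $\wt L$.
Its compact group is a Levi subgroup of $\wt K$. So its homogeneous space
$\Omega_p$ has a natural $\wt L^c$-equivariant map to $\Omega$, which is the
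identity on $T_{\wt K}^c$.

The algebra $R(\wt Q)^U$ is the sum of the irreducible $\wt L$-modules
$V_\mu^U$, $\mu\in\wt\Xi\cap\wt\Delta$. Each of them pulls back injectively to
$\Omega_p$, because $f_\mu$ does not vanish on $T_{\wt K}^c$. The pullback of
$f_\lambda$ is semi-invariant and hence invertible. Moreover
\[
 (\wt\Xi\cap\wt\Delta)+\Z\lambda=\wt\Xi\cap\wt\Delta_p .
\]
As $\C[\Omega_p]$ is multiplicity free, this identifies
$R(\wt Q)^U[f_\lambda^{-1}]$ with the subalgebra $R(\wt Q_p)$ of $\C[\Omega_p]$.
By \eqref{E:basis} and (H4), Lemma~\ref{L:smooth} applies to $\wt Q_p$. The claim
follows.

{\em Step 4: the quotient.} The level set lies in the smooth locus of $\wt X$,
and $D$ acts freely on it. Its quotient $M$ is therefore a K\"ahler manifold with
a hamiltonian $G$-action. By Step~2 the moment map is proper and induces a
homeomorphism $M/G\to\Delta$. So $M$ is connected and multiplicity free. If $p$
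is a relative interior point of $\Delta$, the stabilizer of $y$ in $\wt T$ is the
annihilator of $\wt\Xi$. The characters of $T$ which are trivial on the
stabilizer of the image of $y$ in $M$ thus form the lattice
$\wt\Xi\cap\Lambda=\Xi$.

Finally, $M$ is the quotient by $D^c$ of the $D^c$-saturation of the level set.
Because $D$ acts freely on the level set, this saturation is the set of stable
points for any rational character sufficiently close to $e$. It is Zariski open
in $\wt X$ and $G^c$-stable. Hence $M$ is a spherical $G^c$-variety.
\end{proof}

We can now state the classification.

\begin{Thm}\label{T:main}
Let $G_1$ and $G_2$ be compact connected Lie groups.
\begin{enumerate}
\item[(i)] The map $M\mapsto(\Delta,\Xi)$ is a bijection from the isomorphism
classes of weak Howe pairs onto the Howe polyhedra.
\item[(ii)] It restricts to a bijection from the isomorphism classes of
symplectic Howe pairs onto the strict Howe polyhedra.
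\item[(iii)] The orbit correspondence is $\orb_{p_1}\mapsto\orb_{p_2}$ for
$(p_1,p_2)\in\Delta$. In particular it is the restriction of an affine
isomorphism $\pr_1(A)\to\pr_2(A)$.
\item[(iv)] If $\Delta$ has finitely many faces, for instance if $M$ is compact,
then $M$ has an invariant complex structure for which $\omega$ is a K\"ahler form
and $M$ is a spherical $G^c$-variety.
\end{enumerate}
\end{Thm}
\begin{proof}
(i) The map is well defined by Proposition~\ref{P:nec} and injective by
Theorem~\ref{T:knop}(ii). By \eqref{E:locmod} and Theorem~\ref{T:knop}(iii),
every Howe polyhedron belongs to a multiplicity free manifold. This manifold is a
weak Howe pair by Lemma~\ref{L:inj}.

(ii) Combine (i) with Lemma~\ref{L:weak} and Proposition~\ref{P:nec}.

(iii) Corresponding orbits are the two images of one $G$-orbit in $M$. The second
assertion follows from (H1).

(iv) By Theorem~\ref{T:knop}(ii), $M$ is isomorphic to the manifold of
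Proposition~\ref{P:kahler}.
\end{proof}

\begin{Rem}
\begin{enumerate}
\item[(1)] If $G_1=G_2$ is a torus and $\Xi$ is the diagonal in $\Lambda$, the
theorem reduces to Delzant's. If all roots are linked, $\Omega$ is the group
$K^c$, and the role of matrix spaces in Lemma~\ref{L:smooth} is the one familiar
from Timashev's smoothness criterion (\cite{Tim03}).
\item[(2)] Parts (i)--(iii) include polyhedra with infinitely many faces. For
these we make no assertion about K\"ahler structures.
\end{enumerate}
\end{Rem}

\section{Classification of Geometric Howe Dualities}

We now turn to quantization in the compact case. By a {\em Howe variety} we mean
a smooth irreducible projective $G^c$-variety $X$ with a linearized ample line
bundle $\cL$ such that $H^0(X,\cL^k)$ has the form $(*)$ for all $k\ge1$. This
definition does not refer to symplectic geometry.

\begin{Def}
A Howe polyhedron is an {\em integral Howe polytope} if $Q$ is bounded and its
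vertices lie in a single coset $v+\Xi\subseteq\Lambda$.
\end{Def}

We use the following facts, which go back to Brion (\cite{Bri87}; see also
\cite{HW90}, \cite{Los09}, Sect.~8, and \cite{CPV20}, Sect.~2). A smooth polarized
variety $(X,\cL)$ is spherical if and only if all $H^0(X,\cL^k)$ are multiplicity
free. This holds if and only if $X$ is a multiplicity free manifold for an
invariant K\"ahler form in the class of $\cL$, with the moment map given by the
linearization. In that case $\Delta$ and $\Xi$ are the algebraic moment polytope
and the weight lattice of $X$, and there is $\lambda_0\in\Lambda$ with
\begin{equation}\label{E:brion}
 H^0(X,\cL^k)\cong\bigoplus_{\lambda\in k\Delta\cap(k\lambda_0+\Xi)}V_\lambda
 \qquad\text{for all }k\ge1.
\end{equation}

\begin{Thm}\label{T:quant}
The map $(X,\cL)\mapsto(\Delta,\Xi)$ is a bijection from the equivariant
isomorphism classes of Howe varieties onto the integral Howe polytopes. If $v$ is
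a vertex of $Q$, then
\begin{equation}\label{E:quant}
 H^0(X,\cL^k)\cong
 \bigoplus_{(\lambda_1,\lambda_2)\in k\Delta\cap(kv+\Xi)}
 V_{\lambda_1}\otimes V_{\lambda_2}.
\end{equation}
\end{Thm}
\begin{proof}
{\em The map is well defined.} A Howe variety is spherical. For large $k$ the
index set in \eqref{E:brion} contains two points differing by any prescribed
element of $\Xi$. So a smooth polarized spherical variety is a Howe variety if
and only if (H1) holds. By Lemma~\ref{L:inj} and Proposition~\ref{P:nec},
$(\Delta,\Xi)$ is then a bounded Howe polyhedron.

Let $p\in\Delta$ be a vertex of $Q$, and use the notation of the proof of
Proposition~\ref{P:nec}. The $\ell_{a,k}$ now form a basis of $\Xi^*$. By
\eqref{E:Xi}, no non-trivial character of $T$ is trivial on $T_H$. Hence $T_H=T$,
so $\fd=0$ and $H=L_p$ is connected. By Kostant's formula, $H$ acts on the fibre
$\cL_z$ by the character $p$. The reduced space at $p$ is thus a point carrying a
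genuine reduced line bundle. Since quantization commutes with reduction
(\cite{Sja95}, Thm.~2.20), $V_p$ occurs in $H^0(X,\cL)$, that is,
$p\in\lambda_0+\Xi$. This coset is $W$-stable, so it contains all vertices of $Q$.
This proves integrality and \eqref{E:quant}.

{\em Surjectivity.} Given an integral Howe polytope, take for $\cA$ in the proof
of Proposition~\ref{P:kahler} the group of all affine functions which are
integral on $v+\Xi$. Then $D=U(1)$ and
$\wt\Xi=\{(\lambda,k)\mid\lambda\in kv+\Xi\}$, and $\wt Q$ is the cone over $Q$.
The quotient is $X=\operatorname{Proj}R(\wt Q)$. It is smooth, and $\C^*$ acts
freely on the complement of the apex of the normal cone $\wt X$. So
$\cL=\mathcal O(1)$ is an ample line bundle with section ring $R(\wt Q)$. Now
\eqref{E:ring} gives \eqref{E:quant}, and (H1) shows that $X$ is a Howe variety.

{\em Injectivity.} By \eqref{E:quant} the data determine the weight monoid of the
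affine cone over a Howe variety $X$. An affine spherical variety is determined by
its weight monoid and its spherical roots (\cite{Los09}, Thm.~1.2), and the cone
has the same spherical roots as $X$. It suffices to show that these are, up to
positive factors, exactly the sums of the linked pairs. The facts on colours and
orbits that we use are collected in \cite{Los09}, Sect.~3, and \cite{CPV20},
Sect.~3.

A spherical root lies in $\Xi$, so by (H1) its support meets both $S_1$ and
$S_2$. The only spherical roots with disconnected support are the $\alpha+\alpha'$
and their halves (\cite{CPV20}, Table~1), and for these
$\alpha^\vee=\alpha'^\vee$ on the weight lattice of the cone. In particular no
multiple of a simple root is a spherical root. Therefore each non-null simple
root $\gamma$ moves exactly one colour, whose valuation is $\gamma^\vee$, and all
colours arise in this way. Two simple roots move the same colour only if their
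sum is proportional to a spherical root.

Let $\sigma$ be a spherical root, proportional to $\alpha+\alpha'$. As $\Delta$ is
bounded, it has a facet whose inward normal is positive on $\sigma$. This facet is
cut out by the valuation of a prime divisor stable under the Borel subgroup. The
divisor is not $G^c$-stable, since invariant valuations are non-positive on
spherical roots. So it is a colour, and its valuation $\gamma^\vee$ is positive on
$\sigma$. This forces $\gamma\in\{\alpha,\alpha'\}$. Hence $\alpha$ and $\alpha'$
are linked.

Conversely, let $\alpha$ and $\alpha'$ be linked, and suppose that their sum is
not proportional to a spherical root. Then they move two different colours with
the same valuation $\alpha^\vee$. By (H1) no spherical root involves $\alpha$, so
$\alpha^\vee$ lies in the valuation cone. The facet $\{\alpha^\vee=0\}$ of
$\Delta$ is therefore the polytope of the closure of a $G^c$-orbit, and this orbit
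lies in both colours. But on a smooth spherical variety the valuations of the
colours containing an orbit are linearly independent (\cite{Bri89}). This
contradiction completes the proof.
\end{proof}

\begin{Coro}
Let $M$ be a compact symplectic Howe pair, or a compact weak Howe pair, with an
equivariant prequantum line bundle $\cL$ inducing $\Phi$. Then $M$ has invariant
compatible complex structures, and all of them yield isomorphic polarized
$G^c$-varieties. The holomorphic quantization is given by \eqref{E:quant} with
$k=1$.
\end{Coro}
\begin{proof}
Existence is Theorem~\ref{T:main}(iv). For any such structure the prequantum
connection makes $\cL$ a positive holomorphic line bundle. So $(M,\cL)$ is a
polarized spherical variety satisfying (H1), hence a Howe variety, and
Theorem~\ref{T:quant} applies.
\end{proof}

\begin{Rem}\label{R:final}
\begin{enumerate}
\item[(1)] The section ring of every Howe variety is one of the rings
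\eqref{E:ring}. It is thus induced from the part of the Peter--Weyl decomposition
of $\C[\wt K^c]$ cut out by the cone over $Q$. In \eqref{E:quant} the two modules
$V_{\lambda_1}$ and $V_{\lambda_2}$ are parabolically induced from one and the
same irreducible representation of $\wt K$.
\item[(2)] The coset $v+\Xi$ can be smaller than the set of points of $A$ with
integral first component. The statements on integral orbits in Thms.~3.7 and 4.5
of the arXiv version of \cite{BW12} must be restricted to this coset, as
Section~\ref{S:hirz} shows.
\end{enumerate}
\end{Rem}

\section{Examples}

We close with some examples. In each of them the conditions of
Definition~\ref{D:howe} can be checked by inspection.

\subsection{$(U(n),U(m))$ on matrices and on Grassmannians}
Let $n\ge m$, and let $\Delta$ consist of the pairs $((x,0,\dots,0),x)$ with
$x_1\ge\dots\ge x_m\ge0$. Take $\Xi\cong\Z^m$. Then $K=U(m)$ and
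$Q=\R_{\ge0}^m$. For $n>m$ there is one single root, with coroot $x_m$. This is
the space of $n\times m$ matrices, with action $z\mapsto g_1z\,{}^tg_2$.

Now let $r\le m$ and $d>0$, and let $\Delta$ consist of the pairs
\[
 \big((x_1,\dots,x_r,0,\dots,0),\ (d-x_r,\dots,d-x_1,0,\dots,0)\big),
 \qquad d\ge x_1\ge\dots\ge x_r\ge0,
\]
with $\Xi\cong\Z^r$. Here $K=U(r)$ and $Q=[0,d]^r$. For $r<m$ each group has one
single root, with coroots $x_r$ and $d-x_1$. This Howe polytope is strict. For
integral $d$, formula \eqref{E:quant} is the classical branching rule for a
rectangular Young diagram, and $X$ is the Grassmannian of $r$-planes in
$\C^{n+m}$.

\subsection{$(G_1,G_2)$ with a common Dynkin subdiagram}
Let $\alpha\mapsto\alpha'$ be any isomorphism between subdiagrams
$I_1\subseteq S_1$ and $I_2\subseteq S_2$. Put
$\Xi=\bigoplus_{\alpha\in I_1}\Z(\alpha+\alpha')$, so that $K$ is of adjoint type,
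and let $\xi$ be the sum of the positive roots of $K$. Choose $o\in\Lambda$ on
which the coroots of $I_1\cup I_2$ vanish and all other simple coroots are large.
Let $Q$ be the convex hull of $o+W\xi$, and $\Delta=Q\cap\ft^+$. The edges of $Q$
at $o+\xi$ point along the vectors $-(\alpha+\alpha')$, so $Q$ is a Delzant
polytope. There are no single roots, and $(\Delta,\Xi)$ is a strict integral Howe
polytope. Thus every isomorphism of subdiagrams occurs in a compact symplectic
Howe pair. For instance, the pair $(E_7,E_8)$ has Howe dualities with $K$ of type
$E_6$.

\subsection{$(SU(n),U(1))$ and $(Sp(k),U(1))$ on projective space}
Let $G_1$ be $U(n)$ or $SU(n)$ with $n\ge2$, or $Sp(k)$ with $n=2k\ge4$. Let
$\varpi$ be the highest weight of its defining representation, and let
$G_2=U(1)$. The segment $\Delta=[0,(\varpi,1)]$ with $\Xi=\Z(\varpi,1)$ is an
integral Howe polytope with one single root. The variety is $\PS_n(\C)$ in all
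three cases. Condition (H5) holds for $U(n)$ and fails for $SU(n)$ and $Sp(k)$.
So Howe duality in all degrees does not imply $(**)$.

\subsection{$(SU(2),U(1))$ on a ruled surface}\label{S:hirz}
Identify $\Lambda_1$ with $\Z$ by means of the coroot, and take
$\Delta=[(1,0),(4,1)]$ and $\Xi=\Z(3,1)$. No wall meets $\Delta$, so this is a
strict integral Howe polytope. The manifold is a $\PS_1(\C)$-bundle over
$\PS_1(\C)$ on which each of the two groups acts effectively. By \eqref{E:quant}
its quantization is $(V_1\otimes\C_0)\oplus(V_4\otimes\C_1)$, where $\C_l$ is the
character of weight $l$. The point $(2,\frac13)$ lies in $\Delta$. Hence the
integral orbit $\orb_2$ of $SU(2)$ corresponds to a non-integral orbit of $U(1)$,
and $V_2$ does not occur.

\end{document}
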